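\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title[The predual problem in Banach lattices]{The predual problem and the strong Nakano property in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Banach lattice which is isometric to a dual Banach space but is not linearly isomorphic to the dual of any Banach lattice. This gives a negative solution to the predual problem for Banach lattices, whose separable case has a positive answer by a theorem of Talagrand. We also prove that every Banach lattice which is isometric to a dual Banach space has the strong Nakano property and is a projection band in a dual Banach lattice.
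\end{abstract}

\subjclass[2020]{46B42, 46B10, 46B26}

\keywords{Banach lattice; Predual; Dual Banach lattice; Strong Nakano property}

\maketitle

\section{Introduction and preliminaries}

A norm bounded increasing net in a Banach lattice need not be bounded above, and the conditions which rule this out can be seen as order-theoretic substitutes for compactness of the unit ball. A Banach lattice $X$ is called monotonically complete if each norm bounded upwards directed set $A\subset X_+$ has a supremum. It has the strong Nakano property if each such set has an upper bound $b$ with
$$
\|b\|=\sup\{\|a\|:a\in A\}.
$$
The second notion is due to A. Avil\'es, J. Rodr\'iguez and P. Tradacete \cite{ART}. It was studied by Y. Azouzi, A. Ben Rjeb and P. Tradacete in \cite{ABT}, where many of the examples are either free Banach lattices or duals. The first class is now well understood: A. Ianina and T. Oikhberg \cite{IO} have shown that, for $1\leq p<\infty$, the free $p$-convex Banach lattice generated by $E$ has the strong Nakano property exactly when $E$ has the Gelfand--Phillips property of order $p$. This paper is concerned with the second class.

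By a \emph{dual Banach lattice} we mean the dual $Y^*$ of a Banach lattice $Y$, with the dual order. Such a space always has the strong Nakano property \cite[Corollary 2.3]{ABT}. The argument uses the order of $Y$, so it says nothing about a Banach lattice which is only known to be the dual of some Banach space. This leads to the \emph{predual problem}:
\begin{center}
\emph{If a Banach lattice is a dual Banach space,\\ must it be the dual of a Banach lattice?}
\end{center}
For a $C(K)$ space with an isometric predual the answer is yes, by results of J. Dixmier and A. Grothendieck \cite{Dixmier,Grothendieck} which S. Sakai extended to $C^*$-algebras \cite{Sakai}. In general preduals are far from unique, and a given one need not be a lattice even if it makes the positive cone $w^*$-closed (see \cite{Davies}). The question is whether a better predual can always be found. In 1983 M. Talagrand \cite{Talagrand} proved that a separable Banach lattice with the Radon--Nikod\'ym property is the dual of a Banach lattice, which settles the separable case in the affirmative. The general case is recorded as open by E. Garc\'ia-S\'anchez and P. Tradacete in their work on free dual Banach lattices \cite{GST}.

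The problem has several readings: one may work up to isometry or up to isomorphism, and one may or may not require that the order be preserved. We give a negative answer to all of them with a single example. Namely, \emph{there is a Banach lattice $\X$ which is isometric to a dual Banach space, with $w^*$-closed positive cone, and which is not linearly isomorphic to the dual of any Banach lattice} (Theorem \ref{t:main}). The density character of $\X$ is very large, but no axioms beyond ZFC are used.

The contents are arranged as follows. Section \ref{s:basic} contains the positive results: a Banach lattice with an isometric predual is monotonically complete, has the strong Nakano property, and is a projection band in a dual Banach lattice. An elementary example then shows that its order need not come from a lattice predual. The real difficulty is to exclude all other orders and equivalent norms. In Section \ref{s:ideals} we find the obstruction: in a dual Banach lattice, an average of weakly compact fibres over the Cantor set lies in the $w^*$-closed ideal generated by countably many elements of the fibres. Moreover, these fibres can be taken over any prescribed set of full outer measure. In Section \ref{s:construction} we construct $\X$ from a lattice of vector measures whose fibres over such a set are small. In Section \ref{s:main} we show that a lattice predual would force certain bands of $\X$ to be small too, and that this would make martingale differences in $L_1$ unconditional.

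Scalars are real until Remark \ref{r:complex}, and $\card(A)$ is the cardinality of a set $A$. If $Y$ is a Banach lattice, $x\in Y^*$ and $y\in Y$, then
\begin{equation}\label{eq:RK}
|x|(|y|)=\sup_{|y'|\leq|y|}x(y')=\max_{|x'|\leq |x|}x'(y).
\end{equation}
Hence polars of solid sets are solid in the duality between $Y$ and $Y^*$. By the bipolar theorem, the $w^*$-closed convex hull of a solid subset of $Y^*$ is solid, and the $w^*$-closure of an ideal of $Y^*$ is a band. We write $\Delta=\{0,1\}^{\mathbb N}$, and $\mathcal D_n$ for the partition of $\Delta$ into the $2^n$ \emph{cylinders} determined by the first $n$ coordinates. The member of $\mathcal D_n$ containing $t$ is $I_n(t)$. Unexplained facts on Banach lattices can be found in \cite{AB,LT2,M-N}, and those on vector measures in \cite{CM,DU}.

\section{Basic facts on preduals}\label{s:basic}

Whatever the predual, a $w^*$-cluster point of a net lies in every closed ball which eventually contains the net. Using this to identify the limit is a standard method in the study of isometric preduals (see the survey of G. Godefroy \cite{Godefroy}). We will see that it always succeeds for increasing nets in a Banach lattice.

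\begin{lemma}\label{l:signs}
Let $X$ be a Banach lattice, $z\in X_+$ and $u\in X$. Then
$$
\big\|z+|u|\big\|=\sup\{\|z'+u\|:|z'|\leq z\}.
$$
\end{lemma}

\begin{proof}
The inequality $\geq$ is clear. Take a positive $\psi\in B_{X^*}$ with $\psi(z+|u|)=\|z+|u|\|$. By \eqref{eq:RK}, the maximum of $\phi\mapsto\phi(u)$ on the $w^*$-compact convex set $[-\psi,\psi]$ is $\psi(|u|)$, and it is attained at some extreme point $\phi$. Since $\phi\pm(\psi-|\phi|)\in[-\psi,\psi]$, we have $|\phi|=\psi$. Therefore
$$
\sup_{|z'|\leq z}\|z'+u\|\geq\sup_{|z'|\leq z}\phi(z'+u)=\psi(z)+\psi(|u|)=\big\|z+|u|\big\|.\qedhere
$$
\end{proof}

\begin{lemma}\label{l:supremum}
Let $(x_\alpha)$ be a norm bounded increasing net of positive elements in a Banach lattice $X$. Suppose $b\in X$ satisfies
\begin{equation}\label{eq:balls}
\|b-z\|\leq\limsup_\alpha\|x_\alpha-z\|\quad\text{for every }z\in X.
\end{equation}
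Then $b=\sup_\alpha x_\alpha$ and $\|b\|=\sup_\alpha\|x_\alpha\|$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and $z\in X_+$. If $|z'|\leq z$, then \eqref{eq:balls} gives
$$
\|z'+b-x_\alpha\|\leq\sup_{\beta\geq\alpha}\|z'+x_\beta-x_\alpha\|\leq\sup_{\beta\geq\alpha}\|z+x_\beta-x_\alpha\|.
$$
Hence, by Lemma \ref{l:signs},
\begin{equation}\label{eq:step}
\big\|z+|b-x_\alpha|\big\|\leq\sup_{\beta\geq\alpha}\|z+x_\beta-x_\alpha\|.
\end{equation}

We claim that if $0\leq d\leq|b-x_\alpha|$ for all $\alpha\geq\alpha_0$, then $d=0$. Indeed, for $n\geq0$ let $M_n=\sup_{\alpha\geq\alpha_0}\|nd+x_\alpha\|$. Taking $z=nd+x_\alpha$ in \eqref{eq:step} we get $M_{n+1}\leq M_n$. Thus $n\|d\|\leq M_n\leq M_0$ for every $n$, which proves the claim.

The claim applied to $d=(x_{\alpha_0}-b)^+$ shows that $b\geq x_{\alpha_0}$ for every $\alpha_0$. If $c$ is another upper bound of the net, the claim applied to $d=(b-c)^+$ shows that $b\leq c$. The equality of norms now follows from \eqref{eq:balls} with $z=0$.
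\end{proof}

Let $X_n^*$ denote the band of order continuous functionals in $X^*$. The next result shows that \cite[Corollary 2.3]{ABT} depends only on the Banach space structure.

\begin{theorem}\label{t:positive}
Let $X$ be a Banach lattice.
\begin{enumerate}
\item If $X$ is contractively complemented in $X^{**}$, in particular if it is isometric to a dual Banach space, then $X$ is monotonically complete and has the strong Nakano property.
\item If $X=Z^*$ isometrically for a Banach space $Z$, then $Z\subset X_n^*$, and $X$ is lattice isometric to a projection band in the dual Banach lattice $(X_n^*)^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Let $P:X^{**}\to X$ be a contractive projection, and let $x^{**}$ be a $w^*$-cluster point in $X^{**}$ of a norm bounded increasing net in $X_+$. Then $b=Px^{**}$ satisfies \eqref{eq:balls}, so Lemma \ref{l:supremum} applies.

(2): Every $\sigma(X,Z)$-cluster point of a norm bounded increasing net in $X_+$ satisfies \eqref{eq:balls}. By compactness and Lemma \ref{l:supremum}, the net is $\sigma(X,Z)$-convergent to its supremum. If $x_\alpha\downarrow0$, we apply this to $(x_{\alpha_0}-x_\alpha)_{\alpha\geq\alpha_0}$ and get $x_\alpha\to0$ in $\sigma(X,Z)$. Thus $Z\subset X_n^*$.

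In particular, the canonical map $X\to(X_n^*)^*$ is isometric. Moreover, an increasing net in $X_+$ on which every element of $X_n^*$ is bounded must be norm bounded, so it has a supremum by (1). Under these conditions, Nakano's theorem on perfect vector lattices \cite[Theorem 1.71]{AB} says that the canonical map is a lattice isomorphism onto the band of order continuous functionals on $X_n^*$.
\end{proof}

The isometric hypothesis is needed here. If $\mathcal U$ is a free ultrafilter on $\mathbb N$, the lattice $\{x\in\ell_\infty:\lim_{\mathcal U}x=0\}$ is isomorphic to $\ell_\infty$, but it contains no upper bound for the sequence $(\chi_{\{1,\dots,n\}})_{n}$.

If we insist on keeping the given order, the predual problem has a simple negative answer, even for duals of separable spaces.

\begin{example}\label{e:simple}
Splitting a measure into its atomic and continuous parts, we have
$$
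C([0,1];\ell_2)^*=\ell_1([0,1];\ell_2)\oplus_1M_c([0,1];\ell_2).
$$
Let $W$ be the Banach lattice obtained by replacing $\ell_2$ with $L_2[0,1]$ in the first summand. Then $W$ is linearly isometric to $C([0,1];\ell_2)^*$, it has no atoms, and it contains $L_1[0,1]$ as a band.

Suppose $W$ is lattice isomorphic to a dual Banach lattice $Y^*$. The resulting embedding $j:L_1[0,1]\to Y^*$ is interval preserving, so $j^*|_Y:Y\to L_\infty[0,1]$ is a non-zero lattice homomorphism \cite[Theorem 1.4.19]{M-N}. Composing with a suitable character of $L_\infty[0,1]$ we get a non-zero lattice homomorphism $Y\to\mathbb R$. This is an atom of $Y^*$, a contradiction.
\end{example}

Of course, $W$ is still the dual of a Banach lattice as a Banach space. The rest of the paper deals with an example which cannot be repaired by changing the order or the norm.

\section{Dual Banach lattices and countably generated ideals}\label{s:ideals}

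In $C(\Delta)^*$ every measure lies in the $w^*$-closed span of countably many Dirac measures, and these can be placed in any given dense set. We need an abstract version of this fact.

\begin{definition}
Let $Y$ be a Banach lattice. A \emph{solid tree} in $Y^*$ is a family $(C_I)$ of non-empty, $w^*$-compact, convex and solid subsets of $Y^*$, indexed by the cylinders of $\Delta$, such that $C_I\subset C_{I'}$ whenever $I\subset I'$. Its \emph{fibre} at $t\in\Delta$ is $C_t=\bigcap_nC_{I_n(t)}$. Given a Borel probability $\mu$ on $\Delta$, we say that $x\in Y^*$ is a \emph{$\mu$-average} of the tree if
$$
x\in\sum_{I\in\mathcal D_n}\mu(I)C_I\quad\text{for every }n.
$$
\end{definition}

\begin{lemma}\label{l:usc}
Let $x$ be a $\mu$-average of a solid tree $(C_I)$ in $Y^*$. For $y\in Y_+$ and $t\in\Delta$ set $N_t(y)=\max\{v(y):v\in C_t\}$. Then $t\mapsto N_t(y)$ is upper semicontinuous and
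$$
|x|(y)\leq\int_\Delta N_t(y)\,d\mu(t).
$$
\end{lemma}

\begin{proof}
The functions $h_n(t)=\max\{v(y):v\in C_{I_n(t)}\}$ are continuous, and by $w^*$-compactness they decrease pointwise to $N_t(y)$. This gives the upper semicontinuity. Write $x=\sum_{I\in\mathcal D_n}\mu(I)v_I$ with $v_I\in C_I$. Since $|v_I|\in C_I$, we have
$$
|x|(y)\leq\sum_{I\in\mathcal D_n}\mu(I)|v_I|(y)\leq\int_\Delta h_n\,d\mu,
$$
and it remains to let $n\to\infty$.
\end{proof}

Since $C_t$ is solid, the maximum defining $N_t(y)$ is attained at a positive element, and $N_t$ is increasing on $Y_+$.

\begin{theorem}\label{t:countable}
Let $Y$ be a Banach lattice such that $Y^*$ has order continuous norm. Let $\mu$ be a Borel probability on $\Delta$, and let $S\subset\Delta$ meet every Borel set of positive measure. Suppose $x$ is a $\mu$-average of a solid tree in $Y^*$ all of whose fibres $C_t$ are weakly compact. Then there is a countable set $A\subset\bigcup_{s\in S}C_s$ such that $x$ belongs to the $w^*$-closure of the ideal generated by $A$.
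\end{theorem}

\begin{proof}
For a countable set $A\subset\bigcup_{s\in S}C_s$ consider the ideal
$$
J_A=\{y\in Y:|a|(|y|)=0\text{ for all }a\in A\}.
$$
By \eqref{eq:RK} and the bipolar theorem, its annihilator $J_A^\perp$ is the $w^*$-closure of the ideal generated by $A$. Let $B$ be the union of all the bands $J_A^\perp$; we have to show that $x\in B$. Every countable subset of $B$ is contained in a single $J_A^\perp$, so $B$ is a norm closed ideal. By order continuity it is a projection band. Let $u$ be the component of $|x|$ in the disjoint complement of $B$, and suppose $u\neq0$.

Observe first that for every $A$ as above and every $y\in Y_+$,
\begin{equation}\label{eq:dense}
u(y)=\sup\{u(z):z\in J_A,\ 0\leq z\leq y\}.
\end{equation}
Indeed, the right-hand side defines a functional $u_A$ with $0\leq u_A\leq u$ which agrees with $u$ on $J_A$ \cite[Theorem 1.28]{AB}. Thus $u-u_A$ belongs to $J_A^\perp\subset B$ and is disjoint from $B$, so it is zero.

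We will construct $y_0\geq y_1\geq\dots\geq0$ in $Y$ with $u(y_n)>1$ for all $n$. Start with any $y_0\in Y_+$ such that $u(y_0)>1$. Given $y_n$, let
$$
F_n=\{t\in\Delta:N_t(y_n)\geq1\}.
$$
By Lemma \ref{l:usc} this set is closed, and $\mu(F_n)>0$ because $|x|(y_n)\geq u(y_n)>1$. Hence $L_n=\overline{F_n\cap S}$ is non-empty. Let $S_n$ be a countable dense subset of $F_n\cap S$, and for each $s\in S_n$ pick a positive $v_s\in C_s$ with $v_s(y_n)\geq1$. By \eqref{eq:dense} with $A=\{v_s:s\in S_n\}$, there is $0\leq y_{n+1}\leq y_n$ such that $u(y_{n+1})>1$ and $v_s(y_{n+1})=0$ for all $s\in S_n$. Then $N_s(y_n-y_{n+1})\geq1$ for $s\in S_n$, and by upper semicontinuity
\begin{equation}\label{eq:gap}
N_t(y_n-y_{n+1})\geq1\quad\text{for every }t\in L_n.
\end{equation}

The sets $F_n$ decrease, and so do the compact sets $L_n$. Pick $t\in\bigcap_nL_n$. Since $\sum_n|v(y_n-y_{n+1})|\leq|v|(y_0)$ for $v\in Y^*$, the formula $Rv=(v(y_n-y_{n+1}))_{n}$ defines a bounded operator $R:Y^*\to\ell_1$. The set $R(C_t)$ is weakly compact, hence norm compact by Schur's theorem. Therefore $N_t(y_n-y_{n+1})\to0$, which contradicts \eqref{eq:gap}.
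\end{proof}

\section{Construction of the Banach lattice $\X$}\label{s:construction}

\subsection{A lattice of vector measures}
Let $m$ be the coin tossing measure on $\Delta$. Among the subsets of $\Delta$ which are not $m$-null, choose one of least cardinality $\theta$ and enumerate it as
$$
S=\{s_\alpha:\alpha<\theta\}.
$$
Then $\theta\leq 2^{\aleph_0}$, and $\{s_\beta:\beta\leq\alpha\}$ is null for each $\alpha<\theta$. Consequently $\theta$ has uncountable cofinality. Let $\mu$ be the normalized restriction of $m$ to a Borel set of least measure containing $S$. Then $S$ meets every Borel set of positive $\mu$-measure.

For $\alpha<\theta$ let $\kappa_\alpha$ be the beth number $\beth_{\alpha+1}$. We only need that these cardinals increase and satisfy
$$
\kappa_0=2^{\aleph_0},\qquad\kappa_\alpha^{\aleph_0}=\kappa_\alpha,\qquad2^{\kappa_\alpha}=\kappa_{\alpha+1}.
$$

\begin{lemma}\label{l:compacts}
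There is a family $(K_\gamma)_{\gamma\in\Gamma}$ of compact subsets of $\Delta$ such that, for every $\alpha<\theta$,
\begin{enumerate}
\item $\card\{\gamma:s_\alpha\in K_\gamma\}\leq\kappa_\alpha$,
\item for every $\varepsilon>0$ there is a compact set $K$ such that $\mu(K)>1-\varepsilon$ and $\card\{\gamma:K_\gamma=K\}>\kappa_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha<\theta$ and $n\in\mathbb N$ choose a compact set $K_{\alpha,n}$ disjoint from $\{s_\beta:\beta\leq\alpha\}$ with $\mu(K_{\alpha,n})>1-1/n$. Form the family by repeating each $K_{\alpha,n}$ exactly $\kappa_{\alpha+1}$ times. Then (2) is clear. If $s_\alpha\in K_{\beta,n}$, then $\beta+1\leq\alpha$, so the cardinal in (1) is at most $2^{\aleph_0}\cdot\kappa_\alpha=\kappa_\alpha$.
\end{proof}

Let $H=L_2(\{-1,1\}^\Gamma)$ for the usual product probability, and write $\|\cdot\|_{L_1}$ and $\|\cdot\|_{L_2}$ for the norms given by this probability. For $\gamma\in\Gamma$, let $r_\gamma\in H$ be the $\gamma$-th coordinate function, and let $\sigma_\gamma$ be the lattice isometry of $H$ induced by changing the sign of that coordinate.

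Recall that the dual Banach lattice $C(\Delta;H)^*$ consists of the $H$-valued Borel measures on $\Delta$ of bounded variation. Since $H$ has the Radon--Nikod\'ym property, each of them has the form $v=f\nu$ with $\nu$ a finite positive measure and $f\in L_1(\nu;H)$, and finitely many of them can be written with the same $\nu$. We have $\|v\|=\int\|f\|_{L_2}\,d\nu$ and $|v|=|f|\nu$. Define
$$
V=\{f\nu:\text{ for each }\gamma\in\Gamma,\ \sigma_\gamma f(t)=f(t)\text{ for $\nu$-almost every }t\notin K_\gamma\}.
$$
This is a sublattice of $C(\Delta;H)^*$, stable under restriction of measures to Borel sets. It is also $w^*$-closed. Indeed, the sets $\Delta\setminus K_\gamma$ are open, so $v\in V$ if and only if $\sigma_\gamma v(I)=v(I)$ whenever $I$ is a cylinder disjoint from $K_\gamma$; and each map $v\mapsto v(I)$ is $w^*$-to-weak continuous.

For $h\in H$, we have $h\delta_t\in V$ exactly when the Walsh expansion of $h$ involves only those $r_\gamma$ with $t\in K_\gamma$. Hence, by Lemma \ref{l:compacts}(1),
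\begin{equation}\label{eq:fibre}
\card\{v\in V:v\text{ is concentrated at }s_\alpha\}\leq\kappa_\alpha^{\aleph_0}=\kappa_\alpha.
\end{equation}

For $v=f\nu\in V$ and a clopen set $U\subset\Delta$, let
$$
\rho_U(v)=\int_U\|f\|_{L_2}\,d\nu,\qquad\tau(v)=\int_\Delta\|f\|_{L_1}\,d\nu.
$$
These are countably many lattice seminorms on $V$, all dominated by the norm $\rho_\Delta$. By Minkowski's inequality they are $2$-concave with constant one. They are also $w^*$-lower semicontinuous, because
$$
\rho_U(v)=\sup_n\sum_{I\in\mathcal D_n,\,I\subset U}\|v(I)\|_{L_2},\qquad\tau(v)=\sup_n\sum_{I\in\mathcal D_n}\|v(I)\|_{L_1}.
$$
These formulas are clear for locally constant $f$, and they extend to $L_1(\nu;H)$ by density.

\subsection{A long sum of copies of $V$}
We now build a single norm from which each of the above seminorms can be recovered on sums of a suitable length. Reading different seminorms at widely separated lengths is an idea familiar from distortion theory (cf. \cite{Schlumprecht}).

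Let $(q_k)_{k\geq1}$ list the seminorms $\rho_U$ and $\tau$, each of them infinitely often, with $q_1=\rho_\Delta$. Let $p_k=\frac43+\frac1{3k}$. We choose weights $0<w_k\leq2^{1-k}$ with $w_1=1$, and positive integers $n_1<n_2<\dots$, such that
\begin{equation}\label{eq:scales}
\sum_{j\neq k}w_jn_k^{1/p_j}\leq\frac{a_k}{k},\qquad\text{where }a_k=w_kn_k^{1/p_k}.
\end{equation}
This can be done by induction. Once $w_1,\dots,w_k$ are known, since $p_j>p_k$ for $j<k$, we can take $n_k$ so large that $1+\sum_{j<k}w_jn_k^{1/p_j}\leq a_k/k$. Then we set $w_{k+1}=2^{-k}/n_k$. With this choice $\sum_{j>k}w_jn_k\leq1$, and \eqref{eq:scales} follows.

Let $\lambda=\card(V)^{\aleph_0}$, and fix a set $\Lambda$ whose cardinality is the successor $\lambda^+$.

\begin{definition}
For a function $x:\Lambda\to V$ let
$$
\|x\|_k=w_k\Big(\sum_{\xi\in\Lambda}q_k(x(\xi))^{p_k}\Big)^{1/p_k},\qquad\|x\|=\Big(\sum_{k=1}^\infty\|x\|_k^2\Big)^{1/2}.
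$$
We denote by $\X$ the space of those $x$ with $\|x\|<\infty$, with the coordinatewise order.
\end{definition}

\begin{lemma}\label{l:estimates}
The norm of $\X$ satisfies the following.
\begin{enumerate}
\item[(i)] $\big(\sum_\xi\|x(\xi)\|^{5/3}\big)^{3/5}\leq\|x\|\leq2\big(\sum_\xi\|x(\xi)\|^{4/3}\big)^{3/4}$. In particular, every $x\in\X$ has countable support in $\Lambda$.
\item[(ii)] If the support of $x$ has at most $n_k$ points, and $q_k(x(\xi))\leq c$, $\|x(\xi)\|\leq M$ for all $\xi$, then $\|x\|\leq a_k(c+M/k)$.
\item[(iii)] If $x_1,\dots,x_n\in\X$ and $q_k(x_i(\xi_i))\geq c$ for distinct $\xi_1,\dots,\xi_n\in\Lambda$, then
$$
\mathbb E\Big\|\sum_{i=1}^n\varepsilon_ix_i\Big\|\geq c\,w_kn^{1/p_k},
$$
where $\mathbb E$ is the average over all choices of signs $\varepsilon_i=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The left-hand side is $\|x\|_1$. For the upper estimate use $p_k\geq4/3$ and $\sum_kw_k\leq2$.

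(ii): We have $\|x\|_k\leq ca_k$ and $\|x\|_j\leq Mw_jn_k^{1/p_j}$ for $j\neq k$. Add these inequalities and use \eqref{eq:scales}.

(iii): Let $T_\varepsilon$ be the contraction of $\X$ which multiplies the coordinate $\xi_i$ by $\varepsilon_i$ for $i\leq n$, and all other coordinates by $0$. The vector $z=\mathbb E\,T_\varepsilon(\sum_i\varepsilon_ix_i)$ satisfies $z(\xi_i)=x_i(\xi_i)$. Thus $\mathbb E\|\sum_i\varepsilon_ix_i\|\geq\|z\|\geq\|z\|_k\geq c\,w_kn^{1/p_k}$.
\end{proof}

For $t\in\Delta$, let $\X_t$ be the closed subspace of those $x\in\X$ such that all the measures $x(\xi)$ are concentrated at $t$.

\begin{proposition}\label{p:dual}
The space $\X$ is a $2$-concave Banach lattice. It is isometric to a dual Banach space in such a way that $\X_+$ is $w^*$-closed. Moreover, $\X_t$ is reflexive for every $t\in\Delta$.
\end{proposition}

\begin{proof}
Clearly, $\X$ is a normed lattice. Its norm is lower semicontinuous for the topology of coordinatewise $w^*$-convergence, so $B_\X$ is a closed subset of the compact space $(B_V,w^*)^\Lambda$. By the Dixmier--Ng theorem \cite{Ng}, a normed space whose unit ball is compact in some Hausdorff locally convex topology is isometric to a dual Banach space, whose $w^*$-topology agrees with the given one on the ball. This applies to $\X$, which in particular is complete. Since $V_+$ is $w^*$-closed, so is $\X_+\cap B_\X$, and hence so is $\X_+$ by the Krein--\v{S}mulian theorem.

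As $q_k$ is $2$-concave and $p_k\leq2$, Minkowski's inequality yields
$$
\sum_{i=1}^n\|x_i\|_k^2\leq\Big\|\Big(\sum_{i=1}^n|x_i|^2\Big)^{1/2}\Big\|_k^2.
$$
Summing over $k$ we see that $\X$ is $2$-concave.

For the last assertion we argue as in \cite{DFJP}. Identify the elements of $\X_t$ with $H$-valued functions on $\Lambda$. For each $k$ the inclusion of $\X_t$ into the reflexive space $\ell_{p_k}(\Lambda;H)$ is bounded, because $q_j=\rho_\Delta$ for some $j\geq k$, and $p_j\leq p_k$. On $\X_t$, the seminorm $\|\cdot\|_k$ is either zero or a multiple of the norm of $\ell_{p_k}(\Lambda;H)$ or of $\ell_{p_k}(\Lambda;L_1)$. In each case $\|x\|_k=\|T_kx\|$ for a weakly compact operator $T_k$ from $\X_t$ into a Banach space $Z_k$. The map $T=(T_k)_k$ embeds $\X_t$ isometrically into the $\ell_2$-sum of the $Z_k$. In this sum, a bounded sequence whose coordinates converge weakly is weakly convergent. By a diagonal argument $T$ is weakly compact, so $\X_t$ is reflexive.
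\end{proof}

\section{Non-existence of a lattice predual for $\X$}\label{s:main}

In the lemmas of this section we assume, towards a contradiction, that $\X$ is linearly isomorphic to $Y^*$ for some Banach lattice $Y$. We identify the two spaces, so that for some constant $D$
$$
\|x\|\leq\|x\|_{Y^*}\leq D\|x\|\quad\text{for every }x\in\X.
$$
\emph{From now on, moduli, disjointness, solid sets, ideals, bands and the $w^*$-topology all refer to $Y^*$.} The original order and predual of $\X$ play no role in the argument. For $\xi\in\Lambda$, we write $V_\xi$ for the subspace of those $x\in\X$ supported on $\{\xi\}$.

Since $\X$ is $2$-concave, $Y^*$ has cotype $2$. Hence $Y^*$ has order continuous norm and is $q$-concave for some finite $q$ \cite[Section 1.f]{LT2}. In particular, every closed ideal of $Y^*$ is a projection band. Also, by the Maurey--Khintchine inequality \cite[Theorem 1.d.6]{LT2}, $\mathbb E\|\sum_i\varepsilon_ix_i\|$ is at most a fixed multiple of $\|(\sum_i|x_i|^2)^{1/2}\|$. Thus there is a constant $C$ such that
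\begin{equation}\label{eq:Maurey}
\mathbb E\Big\|\sum_{i=1}^n\varepsilon_ix_i\Big\|\leq C\sqrt n\,\|u\|\quad\text{whenever }|x_1|,\dots,|x_n|\leq|u|.
\end{equation}

Our first task is to show that the unknown order respects most of the coordinates of $\X$.

\begin{lemma}\label{l:support}
For every $u\in\X$ there is a countable subset of $\Lambda$ which supports all the elements of the band generated by $u$.
\end{lemma}

\begin{proof}
This band is the closed linear span of $[-|u|,|u|]$. If the conclusion fails, there are $c>0$, a sequence of distinct points $\xi_i\in\Lambda$, and vectors $x_i$ with $|x_i|\leq|u|$ and $\|x_i(\xi_i)\|\geq c$. By Lemma \ref{l:estimates}(iii) with $k=1$ and \eqref{eq:Maurey}, we get $cn^{3/5}\leq C\sqrt n\|u\|$ for every $n$, which is impossible.
\end{proof}

\begin{lemma}\label{l:escape}
Let $B$ be a band and let $(z_i)_{i\in\mathcal I}$ be a family in $\X$ with $\card(\mathcal I)>\card(B)$. Suppose that, for some $M$ and all finite $F\subset\mathcal I$,
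$$
\Big\|\sum_{i\in F}z_i\Big\|\leq M\card(F)^{3/4}.
$$
Then some $z_i$ is disjoint from $B$.
\end{lemma}

\begin{proof}
We can assume $B\neq\{0\}$, so that $B$ is infinite. Let $P$ be the band projection onto $B$. Some $b\in B$ is equal to $Pz_i$ for infinitely many $i$. Then $n\|b\|\leq\|P\|Mn^{3/4}$ for every $n$, so $b=0$.
\end{proof}

\begin{lemma}\label{l:disjoint}
There is $\Lambda'\subset\Lambda$ of cardinality $\lambda^+$ such that the subspaces $V_\xi$, $\xi\in\Lambda'$, are pairwise disjoint in $Y^*$.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be maximal among the sets with this disjointness property, and suppose $\card(\Lambda')\leq\lambda$. The band $B$ generated by $\bigcup_{\xi\in\Lambda'}V_\xi$ is the closed span of at most $\lambda$ principal bands. By Lemma \ref{l:support} it is supported on a set of at most $\lambda$ points. Since each vector has countable support, $\card(B)\leq\lambda^{\aleph_0}=\lambda$.

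By maximality, for each $\eta\notin\Lambda'$ there is $z_\eta\in V_\eta$ with $\|z_\eta(\eta)\|=1$ which is not disjoint from $B$. In view of Lemma \ref{l:estimates}(i), this contradicts Lemma \ref{l:escape}.
\end{proof}

Next we show that, for most coordinates, the unknown order and $w^*$-topology do not move the measures on $\Delta$. For $\xi\in\Lambda$ and a cylinder $I$, let
$$
G(\xi,I)=\{z\in V_\xi:\|z(\xi)\|\leq1\text{ and }z(\xi)\text{ is concentrated on }I\},
$$
and let $C(\xi,I)$ be the $w^*$-closed convex hull of the solid hull of $G(\xi,I)$. For fixed $\xi$, the sets $C(\xi,I)$ form a solid tree in $Y^*$.

\begin{lemma}\label{l:localization}
There is an infinite set $\Lambda''\subset\Lambda'$ such that
$$
\bigcap_nC(\xi,I_n(t))\subset\X_t\quad\text{for every }\xi\in\Lambda''\text{ and every }t\in\Delta.
$$
\end{lemma}

\begin{proof}
Fix a cylinder $I$ and let $U=\Delta\setminus I$. If $\xi_1,\dots,\xi_n\in\Lambda'$ are distinct and $x_i\in C(\xi_i,I)$, then
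\begin{equation}\label{eq:upper}
\Big\|\sum_{i=1}^nx_i\Big\|\leq\Big\|\sum_{i=1}^nx_i\Big\|_{Y^*}\leq D\sup\Big\{\Big\|\sum_{i=1}^nz_i\Big\|:z_i\in G(\xi_i,I)\Big\}.
\end{equation}
Indeed, if $|x_i|\leq|z_i|$ with $z_i\in G(\xi_i,I)$, then $|\sum_ix_i|\leq\sum_i|z_i|=|\sum_iz_i|$ by disjointness. The estimate passes to the $w^*$-closed convex hulls, one variable at a time, since the balls of $Y^*$ are convex and $w^*$-closed.

Call $\xi\in\Lambda'$ \emph{bad for $I$} if there are $x\in C(\xi,I)$ and $\eta\in\Lambda$ with $\rho_U(x(\eta))>0$. We claim that at most $\lambda$ points are bad for $I$. Otherwise, since $\card(V)\leq\lambda$, we can find a single $v\in V$ with $\rho_U(v)>0$, a sequence of distinct $\xi_i\in\Lambda'$, vectors $x_i\in C(\xi_i,I)$ and points $\eta_i\in\Lambda$ such that $x_i(\eta_i)=v$ for all $i$. Passing to a subsequence, the $\eta_i$ are either all equal or all distinct.

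If they are all equal, then \eqref{eq:upper} and Lemma \ref{l:estimates}(i) give
$$
n\|v\|\leq\Big\|\sum_{i=1}^nx_i\Big\|\leq2Dn^{3/4}
$$
for every $n$, which is impossible. If they are all distinct, take any $k$ with $q_k=\rho_U$. This seminorm vanishes on measures concentrated on $I$, and the sets $C(\xi_i,I)$ are symmetric. Hence Lemma \ref{l:estimates}(iii), \eqref{eq:upper} and Lemma \ref{l:estimates}(ii) give
$$
a_k\,\rho_U(v)\leq\mathbb E\Big\|\sum_{i=1}^{n_k}\varepsilon_ix_i\Big\|\leq\frac{Da_k}{k}.
$$
As $k$ can be arbitrarily large, this is also impossible. The claim is proved.

There are only countably many cylinders, so the set $\Lambda''$ of points of $\Lambda'$ which are bad for none of them has cardinality $\lambda^+$. Let $\xi\in\Lambda''$ and $x\in\bigcap_nC(\xi,I_n(t))$. Each measure $x(\eta)$ is concentrated on $I_n(t)$ for all $n$, and therefore at $t$.
\end{proof}

We can now bring in the result of Section \ref{s:ideals}.

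\begin{lemma}\label{l:small}
Let $\xi\in\Lambda''$ and let $x\in V_\xi$ be such that $x(\xi)=f\mu$ for a bounded function $f$. Then there is $\alpha<\theta$ such that the band generated by $x$ has cardinality at most $\kappa_\alpha$.
\end{lemma}

\begin{proof}
We can assume $\|f(t)\|_{L_2}\leq1$ for all $t$. Writing $f\mu=\sum_{I\in\mathcal D_n}\chi_If\mu$ we see that $x\in\sum_{I\in\mathcal D_n}\mu(I)G(\xi,I)$. Thus $x$ is a $\mu$-average of the solid tree $C_I=C(\xi,I)$. By Lemma \ref{l:localization}, each fibre $C_t$ is a bounded closed convex subset of $\X_t$, so it is weakly compact by Proposition \ref{p:dual}. Theorem \ref{t:countable} yields a countable set $A\subset\bigcup_{s\in S}C_s$ such that $x$ is in the $w^*$-closure of the ideal $J$ generated by $A$. Since $\theta$ has uncountable cofinality, $A\subset\bigcup_{\beta\leq\alpha}C_{s_\beta}$ for some $\alpha<\theta$.

Let $a\in A\cap C_{s_\beta}$ with $\beta\leq\alpha$. As $C_{s_\beta}$ is solid, the ideal generated by $a$ is contained in $\X_{s_\beta}$. By Lemma \ref{l:support} it is supported on a countable set, so by \eqref{eq:fibre} it has at most $\kappa_\beta^{\aleph_0}\leq\kappa_\alpha$ elements. Since $J$ is the linear span of countably many such ideals, $\card(J)\leq\kappa_\alpha$. In a Hausdorff space, the closure of a set of cardinality $\kappa$ has at most $2^{2^\kappa}$ points. Hence the $w^*$-closure of $J$ is a band of cardinality at most $\kappa_{\alpha+2}$ which contains $x$. Finally, $\alpha+2<\theta$.
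\end{proof}

The next step uses the double-or-nothing martingale, which is the classical witness that the Haar basis of $L_1$ is not unconditional.

\begin{lemma}\label{l:martingale}
For every $\xi\in\Lambda''$ and $N\in\mathbb N$ there are $x_1,\dots,x_N\in V_\xi$, pairwise disjoint in $Y^*$, such that
$$
\Big\|\sum_{j=1}^Nx_j(\xi)\Big\|\leq2^N,\qquad\tau\Big(\sum_{j=1}^Nx_j(\xi)\Big)\leq2,\qquad\tau\Big(\sum_{j=1}^N(-1)^jx_j(\xi)\Big)\geq\frac N4.
$$
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ and $t\in\Delta$ let $g_\gamma(t)=\chi_{K_\gamma}(t)r_\gamma$. Given distinct $\gamma_1,\dots,\gamma_N\in\Gamma$, set
$$
d_j(t)=g_{\gamma_j}(t)\prod_{i<j}\big(1+g_{\gamma_i}(t)\big).
$$
Each $d_j$ is a simple $H$-valued function with $\|d_j(t)\|_{L_2}\leq2^{j-1}$. If $t\notin K_\gamma$, none of the factors of $d_j(t)$ depends on the coordinate $\gamma$. Hence $d_j\mu\in V$, and we can define $x_j\in V_\xi$ by $x_j(\xi)=d_j\mu$.

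We claim that the $\gamma_j$ can be chosen so that $\mu(K_{\gamma_j})>1-\frac1{2N}$ and the $x_j$ are pairwise disjoint. Suppose $\gamma_1,\dots,\gamma_{j-1}$ have been chosen, and let $B$ be the sum of the bands generated by $x_1,\dots,x_{j-1}$ (with $B=\{0\}$ if $j=1$). By Lemma \ref{l:small}, $\card(B)\leq\kappa_\alpha$ for some $\alpha<\theta$. By Lemma \ref{l:compacts}(2), there is a compact set $K$ with $\mu(K)>1-\frac1{2N}$ such that
$$
\mathcal I=\{\gamma\in\Gamma:K_\gamma=K\}\setminus\{\gamma_1,\dots,\gamma_{j-1}\}
$$
has more than $\kappa_\alpha$ elements. For $\gamma\in\mathcal I$, let $z_\gamma$ be the vector $x_j$ that results from the choice $\gamma_j=\gamma$. The $r_\gamma$ are orthonormal and the product in the definition of $d_j$ is uniformly bounded by $2^{j-1}$. Thus, by Lemma \ref{l:estimates}(i),
$$
\Big\|\sum_{\gamma\in F}z_\gamma\Big\|\leq2^j\card(F)^{1/2}\quad\text{for every finite }F\subset\mathcal I.
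$$
By Lemma \ref{l:escape} some $z_\gamma$ is disjoint from $B$, and we take $\gamma_j=\gamma$. This proves the claim.

The first inequality in the statement is clear. For the second, note that
$$
\sum_{j=1}^Nd_j(t)=\prod_{j=1}^N\big(1+g_{\gamma_j}(t)\big)-1,
$$
where the product is a non-negative function on $\{-1,1\}^\Gamma$ with integral one.

For the third, let $t$ belong to $\bigcap_jK_{\gamma_j}$, a set of measure at least $1/2$. For $l\leq N$ consider the disjoint events
$$
E_l=\{r_{\gamma_1}=\dots=r_{\gamma_{l-1}}=1,\ r_{\gamma_l}=-1\},
$$
of probability $2^{-l}$. On $E_l$, the function $d_j(t)$ equals $2^{j-1}$ if $j<l$, equals $-2^{l-1}$ if $j=l$, and vanishes if $j>l$. The number $\sum_{j<l}(-1)^j2^{j-1}$ is either zero or has sign $(-1)^{l-1}$, which is also the sign of $(-1)^ld_l(t)$ on $E_l$. Therefore the absolute value of $\sum_j(-1)^jd_j(t)$ is at least $2^{l-1}$ on $E_l$, and
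$$
\Big\|\sum_{j=1}^N(-1)^jd_j(t)\Big\|_{L_1}\geq\frac N2.
$$
Integrating in $t$ we get the result.
\end{proof}

Everything is now in place for the solution of the predual problem.

\begin{theorem}\label{t:main}
The $2$-concave Banach lattice $\X$ is isometric to a dual Banach space, with $w^*$-closed positive cone, but it is not linearly isomorphic to the dual of any Banach lattice.
\end{theorem}

\begin{proof}
The first part is Proposition \ref{p:dual}. Suppose $\X$ is isomorphic to a dual Banach lattice $Y^*$, and keep the notation of this section. Fix an integer $N>12D$, and then $k\geq2^N$ with $q_k=\tau$. Take $F\subset\Lambda''$ with $n_k$ elements, and for each $\xi\in F$ let $x_1^\xi,\dots,x_N^\xi\in V_\xi$ be given by Lemma \ref{l:martingale}. Consider
$$
x=\sum_{\xi\in F}\sum_{j=1}^Nx_j^\xi,\qquad x'=\sum_{\xi\in F}\sum_{j=1}^N(-1)^jx_j^\xi.
$$
By Lemmas \ref{l:disjoint} and \ref{l:martingale}, all the vectors $x_j^\xi$ are pairwise disjoint in $Y^*$, so $\|x'\|_{Y^*}=\|x\|_{Y^*}$. By Lemma \ref{l:estimates}(ii) we have $\|x\|\leq a_k(2+2^N/k)\leq3a_k$. It follows that
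$$
\frac N4\,a_k\leq\|x'\|_k\leq\|x'\|\leq\|x'\|_{Y^*}=\|x\|_{Y^*}\leq D\|x\|\leq3Da_k.
$$
This contradicts the choice of $N$.
\end{proof}

\begin{remark}\label{r:complex}
The theorem also holds for complex scalars. Taking $H$ complex in Section \ref{s:construction} produces the complex Banach lattice $\X_{\mathbb C}$, which is isometric to a dual space by the same proof. As a real space it is isomorphic to $\X\oplus\X$, and hence to $\X$, since $\Lambda$ splits into two sets of cardinality $\lambda^+$. On the other hand, the dual of a complex Banach lattice $Y_{\mathbb C}$ is isomorphic as a real space to $(Y\oplus Y)^*$. So $\X_{\mathbb C}$ is not isomorphic to such a dual.
\end{remark}

\begin{remark}
The proof depends on the large density character of $\X$, and on the presence of copies of $L_1(\mu)$. We do not know whether an example as in Theorem \ref{t:main} can have a separable predual (compare Example \ref{e:simple}), or whether it can have the Radon--Nikod\'ym property.
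\end{remark}

\end{document}
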